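\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathcal V}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}

\title{What Curve Objects Cannot Solve: \\ Wave equations and the number of independent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve object solves ordinary differential equations in a tangent category. When it is used repeatedly, and with parameters, it also solves many partial differential equations. This paper proves that there is a limit to such reductions, in every dimension. For a generic potential $a$, no non-zero solution of $\Box u = au$ in $D$ variables, on any open set, can be built from $a$ by solving finitely many ordinary, hyperbolic or elliptic equations in fewer than $D$ variables. This remains true when definite integrals, substitutions, real constants and any countable stock of smooth functions are allowed. By the same method, in two or more space dimensions, the Cauchy problem for $\Box u = f(u)$ can be solved by ordinary differential equations if and only if $f$ is affine.

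As a consequence, for each $N$ there is a tangent category with a differential curve object, local flows, integration and Frobenius's theorem, which solves the strictly hyperbolic Cauchy problems in $N$ variables, but in which a linear wave equation in $N+1$ variables has only the zero solution.
\end{abstract}

\tableofcontents

\section{Introduction}

Cockett, Cruttwell and Lemay \cite{CCL} introduced curve objects in order to solve ordinary differential equations in tangent categories. They present a curve object as the geometric counterpart of a natural number object, so that solving a differential equation corresponds to primitive recursion. They also propose to extend the theory to partial solutions, integration and Frobenius's theorem (see also \cite{CL}). Behind this programme is a basic question: how much of differential geometry can be reached once ordinary differential equations can be solved?

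The analogy suggests that a great deal can be reached. A recursion on several variables at once, such as the one defining Pascal's triangle, reduces to primitive recursion as long as it is not nested \cite{peter}. The differential counterpart of such a recursion is a hyperbolic equation, and many hyperbolic equations do reduce to ordinary ones. First-order equations are solved by characteristics, and the wave and Klein--Gordon equations are solved in every dimension by definite integrals.

We show that no such reduction exists in general. The central notion is that of a \textbf{formula of dimension $N$} (Definition \ref{defnFormula}). This is a finite construction which may use any smooth functions, may substitute and differentiate, and may solve differential equations in at most $N$ independent variables. These equations may be nonlinear, may have any number of unknowns and parameters, and may have earlier solutions in their coefficients. Formulas of dimension $1$ include all flows, definite integrals and local inverse functions.

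Our main result (Theorem \ref{thmLinear}) is that, for a generic potential $a$, no non-zero local solution of the wave equation $\Box u = au$ in $D$ variables is given by a formula of dimension less than $D$. Thus each new independent variable brings equations which cannot be reduced to the earlier ones. Our second result (Theorem \ref{thmSemilinear}) concerns fixed equations, such as $\Box u = -u^3$. In two or more space dimensions, the Cauchy problem for $\Box u = f(u)$ can be solved by ordinary differential equations precisely when $f$ is affine. For tangent categories (Theorem \ref{thmCategories}), it follows that the solvability of linear wave equations is independent of the axioms of \cite{CCL}, even after partial solutions, integration and Frobenius's theorem have been added.

Which partial differential equations reduce to ordinary ones is an old question. Lie showed that compatible systems with a single characteristic do (see \cite{kruglikov}), and Laplace and Darboux treated special equations with two. There are well-known obstructions to these particular methods \cite{AK}. However, they already apply to the Klein--Gordon equation, so they cannot be obstructions to formulas in our sense. The functions generated by nested ordinary differential equations were studied by Moore \cite{moore}, and Kawamura \cite{kawamura} showed that they need not be differentially algebraic. Our results also resemble the non-superposition theorems which grew out of Hilbert's thirteenth problem \cite{vitushkin}. Those rest on counting degrees of freedom, whereas here the formula is handed a function of all $D$ variables at the outset. We know of no earlier impossibility theorem for wave equations which allows nested equations and integrals with parameters.

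The proof examines the higher variations of a solution with respect to its data. The variations of a formula are built along trees whose height does not depend on the order of the variation. A symplectic rank argument shows that their wave front sets cannot contain long chains of light rays. The variations of a wave equation contain chains of every length.

Several ingredients come from elsewhere. The creation of a singularity by three interacting waves is due to Rauch and Reed \cite{RR}, and the use of such interactions to probe higher variations is familiar from inverse problems \cite{KLU}. Distributions with isotropic wave front sets were studied, in an algebraic setting, in \cite{AD}. The tree argument is modelled on the fact that paths have unbounded rank-depth \cite{DKO}. The use of Jacobian determinants in Section \ref{secConstants} adapts a device from \cite{wilkie}.

The paper is organized as follows. In Section \ref{secOperations}, we isolate the property of $N$-variable equations which the proof uses. In Section \ref{secFormulas}, we define formulas and describe their variations. Section \ref{secChains} establishes the obstruction, and Section \ref{secWaves} applies it to wave equations. In Section \ref{secCategories}, we return to curve objects.

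\section{Kernels and operations}\label{secOperations}

\subsection{Preliminaries on wave front sets}\label{secPrelims}

We assume familiarity with wave front sets, as in \cite[Chapter 8]{hormander}. For a distribution $K$, put
\[ \WF'(K) := \WF(K) \cup (\supp K \times \{0\}). \]
If $K$ has several components, we take the union over them. We use three standard rules \cite[Theorems 8.2.9, 8.2.4, 8.2.12]{hormander}:
\begin{itemize}
\item $\WF'(K \otimes K') \subseteq \WF'(K) \times \WF'(K')$.
\item If $\chi$ is smooth and $d\chi^{T}$ kills no covector in $\WF(K)$, then $\chi^*K$ is defined, and $\WF'(\chi^*K) \subseteq \{(x, d\chi(x)^T\xi) : (\chi(x),\xi) \in \WF'(K)\}$.
\item If the support of $K(x,s)$ is proper over $x$, then $\WF'(\int K\,ds)$ is contained in the set of $(x,\xi)$ such that $(x,s;\xi,0) \in \WF'(K)$ for some $s$.
\end{itemize}

We also use the usual \textbf{oscillatory test}. Let $K$ be a real distribution in groups of variables $q_1, \ldots, q_d$. A point $(q_i,\xi_i)_i$ lies outside $\WF'(K)$ if and only if there are neighbourhoods $O_i$ of the $q_i$ such that
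\[ \Big\langle K, \bigotimes_i \beta_i e^{\mathrm{i}\lambda \xi_i' \cdot q_i} \Big\rangle = O(\lambda^{-\infty}) \qquad (\lambda \to +\infty), \]
uniformly for $\xi'$ near $\xi$ and for $\beta_i$ in bounded subsets of $C_c^\infty(O_i)$.

All manifolds are second countable. The following form of Sard's theorem lets us differentiate along a solution set without any transversality assumption.

\begin{lemma}\label{lemmaSard}
Let $G: P \to \R^l$ be a smooth map on a manifold.
\begin{enumerate}[(i)]
\item There are finitely many submanifolds of $P$ such that each zero of $G$ lies on one whose tangent space at that point is $\ker dG$.
\item Suppose $P$ is open in $W \times P'$. For almost every $w \in W$, at every zero $(w,z)$ of $G$ there is a linear map $T_wW \to T_zP'$ whose graph lies in $\ker dG$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each set $I$ of components of $G$, let $P_I$ be the submanifold on which these components vanish and have independent differentials. At a zero of $G$, choose $I$ so that the differentials form a basis for the span of all the $dG_j$. This proves (i). For (ii), take $w$ to be a regular value of every projection $P_I \to W$. Then $\ker dG$ projects onto $T_wW$.
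\end{proof}

Write $\omega = d\xi \wedge dx$ for the symplectic form of a cotangent bundle.

\begin{definition}
A subset of $T^*\R^l$ is \textbf{isotropic} if there are countably many smooth maps $\gamma: P \to T^*\R^l$, defined on manifolds, such that each point of the subset is $\gamma(z)$ for some $\gamma$ and some $z$ at which $\gamma^*\omega$ vanishes. We call these maps its \textbf{parametrizations}.
\end{definition}

Lagrangian submanifolds, including the zero section, are isotropic. So are subsets, countable unions and products of isotropic sets.

\begin{lemma}\label{lemmaIsotropic}
Each of the three rules above preserves the property that $\WF'$ is isotropic.
\end{lemma}
\begin{proof}
This is clear for tensor products. Let $\gamma = (x,\xi)$ be a parametrization. For a pullback, apply Lemma \ref{lemmaSard}(i) to the equation $\chi(x') = x(z)$, and map the resulting submanifolds by $(x',z) \mapsto (x', d\chi(x')^T\xi(z))$. This map pulls $\omega$ back to $d\xi \wedge d\chi$, which equals $d\xi \wedge dx = 0$ at the points in question. For an integral, write $\gamma = (x,s;\xi,\eta)$ and apply Lemma \ref{lemmaSard}(i) to the equation $\eta = 0$. At the points in question $d\eta = 0$, and so $d\xi \wedge dx = \gamma^*\omega = 0$.
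\end{proof}

\subsection{Admissible kernels}

\begin{definition}
Let $U$ be an open subset of a Euclidean space. A distribution $K(x;s)$ on $U \times \R^l$ is an \textbf{admissible kernel over $U$} if its support is proper over $U$, its wave front set is isotropic, and every covector in $\WF(K)$ has non-zero $s$-component.
\end{definition}

An admissible kernel sends smooth functions of $s$ continuously to smooth functions of $x$, and we identify it with this operator. Admissibility is a local condition on $U$.

\begin{example}\label{exKernels}
Smooth functions on $U$ are admissible, with $l = 0$. So are the operators $h \mapsto (\partial^\alpha h)(\varphi(x))$, for smooth $\varphi$, and $h \mapsto \int_0^x h(s)\,ds$.
\end{example}

\begin{lemma}\label{lemmaCompose}
\begin{enumerate}[(i)]
\item Admissible kernels are closed under sums, differentiation in $x$, and substitution of a smooth map for $x$.
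\item Let $K(x;s_1,\ldots,s_r)$ be admissible. For each $c$, let $T_c(x,s_c;q_c)$ be admissible over an open set containing the projection of $\supp K$ to $(x,s_c)$. Then
\[ T(x;q_1,\ldots,q_r) := \Big\langle K(x;s_1,\ldots,s_r), \prod_c T_c(x,s_c;q_c) \Big\rangle \]
is admissible. Moreover, if $(x,\mu;(q_c,\xi_c)_c) \in \WF'(T)$, then for each $c$ there are $s_c$ and $\mu_c$ with $((x,s_c),\mu_c;q_c,\xi_c) \in \WF'(T_c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the pullback rule and Lemma \ref{lemmaIsotropic}. For (ii), pull $K \otimes T_1 \otimes \cdots \otimes T_r$ back to the space of $(x,s,q)$, and integrate over $s$. The pullback adds together a covector in $\WF'(K)$ and a covector in each $\WF'(T_c)$. If the $q$-components of this sum vanish, then each of the latter covectors is zero. If the $s$-components also vanish, then the first covector is zero too. This shows both that the pullback is defined and that every covector in $\WF(T)$ has a non-zero $q$-component. The support of $T$ is proper over $x$, and the remaining statements follow from the three rules and Lemma \ref{lemmaIsotropic}.
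\end{proof}

The variables $s_c$ may have dimension $0$, so (ii) includes products of kernels over the same $U$.

\subsection{Operations of dimension $N$}

A \textbf{regular family} is a map $g(b,x)$ on an open subset of $B \times \R^l$, for a metric space $B$, which is smooth in $x$ and whose $x$-derivatives of all orders are jointly continuous. If a function depends on variables $\epsilon_i$, and $S$ is a finite set of indices, then $\partial_S$ denotes $\prod_{i \in S} \partial/\partial \epsilon_i$ followed by evaluation at $\epsilon = 0$.

Consider a rule $\mathcal O$ which takes smooth maps $g(y)$ to smooth real functions $\mathcal O(g)(z)$. The numbers of variables and components are fixed, and the domains are arbitrary open sets, possibly empty. Such a rule can be applied with parameters, by setting $(\mathcal Og)(x,z) := \mathcal O(g(x,\cdot))(z)$.

\begin{definition}\label{defnOperation}
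The rule $\mathcal O$ is an \textbf{operation of dimension $N$} if:
\begin{itemize}
\item \textbf{(Regularity)} It takes regular families $g(b,x,y)$ to regular families $(\mathcal Og)(b,x,z)$.
\item \textbf{(Variations)} For smooth $g(x,y,\epsilon)$ and $S \neq \emptyset$, the function $\partial_S (\mathcal Og)(x,z)$ is a finite sum of terms
\begin{equation}\label{eqVariation}
\Big\langle K(x,z;s_1,\ldots,s_r), \prod_{c=1}^r (\partial_y^{\alpha_c}\partial_{S_c} g^{j_c})(x,\psi_c(x,z,s_c)) \Big\rangle, \qquad s_c \in \R^N.
\end{equation}
Here $S_1, \ldots, S_r$ partition $S$, the kernel $K$ is admissible, and each $\psi_c$ is smooth near the corresponding projection of $\supp K$. These data depend only on $S$ and $g(\cdot,\cdot,0)$.
\end{itemize}
\end{definition}

An operation of dimension $N$ also has dimension $N+1$, as one can tensor $K$ with delta functions. The definition is designed for the following examples. In them, a coefficient on the torus $\mathbb T^l$ is given as a function of the $\cos z_i$ and $\sin z_i$, and the output is one component of the solution $y$, regarded as a periodic function.

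\begin{example}\label{exOperations}
\begin{enumerate}[(a)]
\item Ordinary equations. The map $g$ determines the maximal solution of $y' = g(t,y)$, $y(0) = 0$.
\item Hyperbolic equations. Let $g$ list the coefficients of a quasilinear system, of any order, on $\R \times \mathbb T^{N-1}$. Take the solution with zero Cauchy data, on the largest time interval on which it exists, stays in the domain of $g$, and keeps the system strictly hyperbolic.
\item Elliptic equations. Let $g$ define a nonlinear differential operator $F$ on $\mathbb T^N$. Take the solution of $F(y) = 0$ which is reached from $y=0$ along the path $F(y) = (1-\theta)F(0)$, $0 \leq \theta \leq 1$, provided this path exists and the linearization is elliptic and invertible along it.
\end{enumerate}
Non-zero initial data are handled by subtracting a known function from $y$.
\end{example}

\begin{proposition}\label{propOperations}
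Rule (a) is an operation of dimension $1$, and rules (b) and (c) are operations of dimension $N$.
\end{proposition}
\begin{proof}
Regularity is the classical stability and smooth dependence of solutions. For (b), see \cite[Chapter 16]{taylor}. For (c), it follows from the implicit function theorem and elliptic regularity.

Let $L_x$ be the linearization of the equation at the solution for $\epsilon = 0$, and let $E_x$ be its inverse, with zero initial data in (a) and (b). We claim that the kernel $E(x,s;s')$ is admissible over $(x,s)$. Here $s$ stands for all the independent variables, and integrals over a torus are written as integrals over Euclidean space by means of a cutoff.

In (a), $E$ is $h \mapsto Y(x,t)\int_0^t Y(x,t')^{-1}h(t')\,dt'$ for a fundamental matrix $Y$, so Example \ref{exKernels} applies. In (c), $E_x$ is a smooth family of pseudodifferential operators, so its wave front set lies in the conormal bundle of $\{s = s'\}$.

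In (b), Duhamel's formula expresses $E$ as the integral, over $t'$ from $0$ to $t$, of the propagator from time $t'$ to time $t$. For small $|t-t'|$, Lax's construction (\cite{lax}, \cite[Section 5.1]{duistermaat}) writes the kernel of the propagator as a smooth function plus finitely many oscillatory integrals
\[ \int e^{\mathrm i(\phi(x,t,t',z,\zeta) - z'\cdot\zeta)}\, \sigma(x,t,t',z,z',\zeta)\,d\zeta. \]
The phases and symbols are found from eikonal and transport equations, and so depend smoothly on $x$. The wave front set of each integral lies in the Lagrangian generated by its phase, on which the $z'$-component of the covector is $-\zeta \neq 0$. Thus the propagator is admissible over $(x,t,t',z)$ for small $|t-t'|$. Lemma \ref{lemmaCompose} extends this to longer times, by dividing $[t',t]$ into equal parts, and then shows that $E$ is admissible.

Now apply $\partial_S$ to the equation. This gives $\partial_S y = E(b_S)$, where $b_S$ is a finite sum of products of three kinds of factor: smooth functions, derivatives of $\partial_{S'}y$ for non-empty $S' \subsetneq S$, and functions $(\partial_y^\alpha \partial_{S'}g^j)(x,\psi(x,s))$ with $S' \neq \emptyset$. Here $\psi$ lists the arguments of $g$ along the solution for $\epsilon = 0$, and in each product the sets $S'$ partition $S$. Induction on $|S|$ and Lemma \ref{lemmaCompose} give (\ref{eqVariation}).
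\end{proof}

\section{Formulas and their variations}\label{secFormulas}

\subsection{Formulas}

Fix $N \geq 1$. A \textbf{datum} is a smooth map $a: \R^m \to \R^{m'}$, where $m$ and $m'$ are also fixed. In the applications it is a potential or a pair of Cauchy data.

\begin{definition}\label{defnFormula}
The \textbf{formulas of dimension $N$} are the partial real functions $\tau[a](x)$, of a datum $a$ and finitely many real variables $x$, which are generated as follows:
\begin{enumerate}[(i)]
\item Each component $a^j(x)$ is a formula. So is each smooth function of $x$ on an open set; we call these \textbf{auxiliary functions}.
\item A composite $\tau(\sigma_1, \ldots, \sigma_r)$ of formulas is a formula.
\item A partial derivative of a formula is a formula.
\item If $\mathcal O$ is an operation of dimension $N$ and $\tau(x,y)$ is a tuple of formulas, then $(\mathcal O\tau)(x,z)$ is a formula.
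\end{enumerate}
\end{definition}

By induction, each formula is a regular family, with $a$ ranging over $C^\infty(\R^m,\R^{m'})$. Also by induction, for fixed data $h_i$, the function $\tau[a + \sum \epsilon_i h_i](x)$ is a formula in the variables $(x,\epsilon)$. In particular, the derivative $\partial_h\tau$ with respect to the datum, in a fixed direction $h$, is a formula.

\begin{example}\label{exFormulas}
Flows of vector fields given by formulas are formulas, by Example \ref{exOperations}(a). So are integrals $\int_0^1 \tau(x,s)\,ds$. So are implicit functions near a non-degenerate zero $(x_0,y_0)$ of $G(x,y)$. Indeed, the solution of
\[ y' = -\partial_yG(x,y)^{-1}G(x,y_0), \qquad y(0) = y_0 \]
satisfies $G(x,y(t)) = (1-t)G(x,y_0)$, and so $y(1)$ is the implicit function.
\end{example}

If all auxiliary functions were allowed for a single datum $a$, then the solution itself could be one of them. We therefore fix them in advance. The real constants, on the other hand, may depend on $a$ in any way.

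\begin{definition}
A \textbf{stock of dimension $N$} is a countable set of auxiliary functions together with a countable set of operations of dimension $N$. A smooth map is \textbf{definable from $a$} if, near each point of its domain, each of its components has the form $x \mapsto \tau[a](c,x)$, for a formula $\tau$ built from the stock and a tuple $c$ of real numbers.
\end{definition}

Throughout, $\V$ is a separable Fr\'echet space of data which is continuously and densely included in $C^\infty(\R^m,\R^{m'})$. For example, $\V$ may consist of all smooth data, of the Schwartz functions, or of the real entire functions. A statement holds for \textbf{generic} $a$ if it holds outside a meagre subset of $\V$.

\subsection{Tree operators}

Fix a datum $a_0$. For a finite set $S$ of \textbf{labels}, the \textbf{variation} of a formula $\tau$ at $a_0$ is
\[ \tau_S(x) := \partial_S\, \tau\Big[a_0 + \sum_{i \in S} \epsilon_i h_i\Big](x). \]

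\begin{definition}
A \textbf{tree operator} of dimension $N$ and height at most $k$ is an operator on $(h_i)_{i \in S}$ of the form
\[ \rho(x) \prod_{i \in S_0} (\partial^{\alpha_i} h_i^{j_i})(\varphi_i(x)) \cdot \Big\langle K(x;s_1,\ldots,s_r), \prod_{c=1}^r T_c(x,s_c) \Big\rangle, \qquad s_c \in \R^N. \]
Here $S_0, \ldots, S_r$ are disjoint with union $S$, the maps $\rho$ and $\varphi_i$ are smooth, and $K$ is admissible. Each $T_c$ is a tree operator of height at most $k-1$ on the labels $S_c$, with parameters $(x,s_c)$ and with domain as in Lemma \ref{lemmaCompose}(ii). When $k = 0$, the last factor is absent.
\end{definition}

By Lemma \ref{lemmaCompose}, tree operators are admissible. By the same lemma and induction on $k$, finite sums of tree operators of height at most $k$ are closed under differentiation in $x$, smooth substitution for $x$, and products on disjoint sets of labels.

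\begin{proposition}\label{propTrees}
For each formula $\tau$ of dimension $N$, there is a $k$ such that every variation $\tau_S$ is a finite sum of tree operators of dimension $N$ and height at most $k$.
\end{proposition}
\begin{proof}
We use induction on the formula. In case (i) of Definition \ref{defnFormula}, we can take $k = 0$. In case (ii), the chain rule expresses each variation as a sum of products of one factor $(\partial^\beta\tau_{S'})(\sigma[a_0](x))$ with variations of the $\sigma_j$. So the largest of the heights for $\tau$ and the $\sigma_j$ suffices. Case (iii) does not change the height. In case (iv), we apply (\ref{eqVariation}) to $g = \tau[a_0 + \sum \epsilon_i h_i]$, and the height increases by one.
\end{proof}

The essential point is that $k$ does not depend on $S$.

\subsection{Removing the constants}\label{secConstants}

Suppose that a formula solves an equation for one datum $a_0$ and one choice of constants. In order to use variations, we need it to solve the equation to infinite order at $a_0$. For generic $a_0$ this can be arranged.

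\begin{proposition}\label{propConstants}
Let $\mathcal E$ be a countable set of formulas of dimension $N$ in variables $c \in \R^r$. The following holds for generic $a_0$. If all members of $\mathcal E$ are defined and vanish at $(a_0,c_0)$, then there is a tuple $\gamma$ of formulas of dimension $N$, without variables, such that $\gamma[a_0] = c_0$ and, for every $H \in \mathcal E$, all variations of $a \mapsto H[a](\gamma[a])$ at $a_0$ vanish.
\end{proposition}
\begin{proof}
Let $\mathcal D$ be a countable dense subset of $\V$. Let $\mathcal R$ be the closure of $\mathcal E$ under sums, differences, products, the derivatives $\partial/\partial c_j$, and the derivatives $\partial_v$ for $v \in \mathcal D$. It is countable. For a tuple $G$ from $\mathcal R$ and $v \in \mathcal D$, consider the set of $a \in \V$ for which some $c$ satisfies
\[ G[a](c) = 0, \qquad \rank(\partial_cG, \partial_vG) > \rank(\partial_cG). \]
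These conditions define an $F_\sigma$ subset of $\V \times \R^r$. Since $\R^r$ is $\sigma$-compact, our set is also $F_\sigma$. By Lemma \ref{lemmaSard}(ii), it meets each line parallel to $v$ in a null set, and hence it is meagre. Take $a_0$ outside all these sets.

Let $\mathcal R_0$ consist of the members of $\mathcal R$ which vanish at $(a_0,c_0)$. Choose $G_1, \ldots, G_l \in \mathcal R_0$ whose $c$-gradients at this point form a basis for the span of the $c$-gradients of $\mathcal R_0$. After reordering the variables, $J := \det(\partial G_i/\partial c_j)_{i,j \leq l}$ is non-zero there. Let $\gamma[a]$ be the solution of $G[a](c) = 0$ near $c_0$, with the last $r-l$ coordinates held fixed. It consists of formulas, by Example \ref{exFormulas}.

For $H \in \mathcal R_0$ and $v \in \mathcal D$, let $H_v \in \mathcal R$ be the Jacobian determinant of $(G,H)$ with respect to $(c_1,\ldots,c_l,v)$. At $(a_0,c_0)$ the matrix $\partial_c(G,H)$ has rank $l$. By the choice of $a_0$, adjoining the column $\partial_v(G,H)$ does not increase this rank, and so $H_v \in \mathcal R_0$. Implicit differentiation gives
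\[ \partial_v(H \circ \gamma) = (H_v/J) \circ \gamma \]
near $a_0$. By induction on the order, all derivatives of $H \circ \gamma$ in directions from $\mathcal D$ vanish at $a_0$, for every $H \in \mathcal R_0$. Finally, $\mathcal D$ is dense in $C^\infty$, and variations are continuous in the $h_i$ by Proposition \ref{propTrees}.
\end{proof}

\section{Chains}\label{secChains}

\subsection{The obstruction}

Suppose that finitely many labels are placed at \textbf{sites} $1, \ldots, d$, with one label at each of the end sites $1$ and $d$, and one or two labels at every other site. For a set $A$ of labels, let $\partial A$ be the set of $j < d$ such that $A$ contains some, but not all, of the labels at the sites $j$ and $j+1$.

Suppose also that for each label $i$ we have a smooth map $(q_i,\xi_i)$ from a non-empty manifold $W$ to the cotangent bundle of a Euclidean space. Define $2$-forms on $W$ by
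\[ \omega_A := \sum_{i \in A} d\xi_i \wedge dq_i. \]
The \textbf{image} of $\omega_A$ at $w$ is the subspace $\{\omega_A(Z,\cdot) : Z \in T_wW\}$ of $T_w^*W$.

\begin{definition}\label{defnChain}
These maps form a \textbf{chain of length $d$ and width $R$} if, at every point of $W$:
\begin{enumerate}[(i)]
\item $\rank \omega_A \geq |\partial A| - 1$ for every $A$;
\item $\rank \omega_A \geq 2R$ for every non-empty $A$ which contains neither end label;
\item if $\partial A_1, \ldots, \partial A_l$ are at mutual distance at least $4$, then the images of $\omega_{A_1}, \ldots, \omega_{A_l}$ are linearly independent.
\end{enumerate}
\end{definition}

When we consider the wave front set of a tree operator, we treat its parameter $x$ as the variable of one more label, the \textbf{output label}.

\begin{theorem}\label{thmObstruction}
Let $T$ be a finite sum of tree operators of dimension $N$ and height at most $k$, over an open subset of $\R^D$. If $\WF'(T)$ contains a chain of width $R > N$, then the length of this chain is bounded in terms of $D$, $N$ and $k$.
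\end{theorem}
\begin{proof}
Unwinding the definition of a tree operator gives a rooted tree of height at most $k$. The root carries the variable $x$, and every other vertex $c$ carries a variable $s_c \in \R^N$. Let $z_v$ list the variables on the path from the root to the vertex $v$. It has at most $M := D + kN$ components. Each label $i$ is attached to a vertex $v$ by a map $\varphi_i(z_v)$; the output label is attached to the root by the identity. Let $A_c$ be the set of labels in the subtree at $c$, and let $T_c$ be the operator of this subtree. The \textbf{blocks} at $v$ are the non-empty sets $A_c$, for children $c$ of $v$, together with the singletons of the labels attached to $v$. It suffices to bound the number of blocks at each vertex of one of the trees.

\emph{Step 1: a rank bound for blocks.} Each point of the chain lies in $\WF'$ of some summand of $T$. By Lemma \ref{lemmaCompose}(ii), applied down the tree of that summand, there are $s_c$ and $\mu_c$ such that
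\begin{equation}\label{eqTree}
q_i = \varphi_i(z_v) \ \mbox{ for $i$ attached to $v$}, \qquad (z_c,\mu_c;(q_i,\xi_i)_{i \in A_c}) \in \WF'(T_c).
\end{equation}
Each $\WF'(T_c)$ is isotropic. On choosing one of its parametrizations $\gamma_c$ for each $c$, we can write (\ref{eqTree}) as a smooth system of equations in $w \in W$ and further unknowns. There are countably many such systems. For every $w$, one of them has a solution at which all the forms $\gamma_c^*\omega$ vanish.

Choose a $w$ for which Lemma \ref{lemmaSard}(ii) holds for all these systems, and take such a solution. The differentials of the unknowns then become linear forms on $T_wW$ which satisfy
\[ dq_i = d\varphi_i \cdot dz_v, \qquad \omega_{A_c} + d\mu_c \wedge dz_c = 0. \]
Fix a vertex $v$ of this tree, and let $Y \subseteq T_wW$ be the kernel of $dz_v$. It has codimension at most $M$. On $Y$, we have $dq_i = 0$ for each label attached to $v$, and $dz_c = (0,ds_c)$ for each child $c$ of $v$. Hence
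\begin{equation}\label{eqRank}
\rank (\omega_A|_Y) \leq 2N \quad \mbox{for every block $A$ at $v$.}
\end{equation}

\emph{Step 2: counting blocks.} Restriction to $Y$ lowers the rank of a $2$-form by at most $2M$. So (\ref{eqRank}) and Definition \ref{defnChain}(i) give $|\partial A| \leq b := 2N+2M+1$ for every block $A$. Each $j$ lies in $\partial A$ for at most four blocks. Thus, given a block $A$, at most $28b$ blocks $A'$ have $\partial A'$ within distance $3$ of $\partial A$.

Suppose that there are more than $2 + 28bM$ blocks at $v$. Discard those containing an end label; the others have $\partial A \neq \emptyset$. We can then choose, one after another, $M+1$ blocks whose sets $\partial A$ are at mutual distance at least $4$. By Definition \ref{defnChain}(iii), the images of their forms are independent. So for one of them, say $A$, the image meets the annihilator of $Y$ only in $0$. Equivalently, $Y + \ker \omega_A = T_wW$. Then $\rank(\omega_A|_Y) = \rank \omega_A \geq 2R$, which contradicts (\ref{eqRank}).

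Hence there are at most $(2+28bM)^{k+1}$ labels in all.
\end{proof}

\subsection{Null chains}

From now on $D = n+1 \geq 2$, and $\Box = \partial_t^2 - \Delta$ acts on functions of $p = (t,x) \in \R^{1+n}$. For a covector $\zeta = (\zeta^0, \vec\zeta\,)$, put
\[ \zeta^\sharp := (\zeta^0, -\vec\zeta\,), \qquad Q(\zeta) := \zeta \cdot \zeta^\sharp. \]
We call $\zeta$ \textbf{null} if $\zeta \neq 0$ and $Q(\zeta) = 0$. The null covectors form a manifold of dimension $n$, whose tangent space at $\zeta$ is the annihilator of $\zeta^\sharp$. If $\zeta$ and $\kappa$ are null and not proportional, then $\zeta \cdot \kappa^\sharp \neq 0$, and the tangent spaces at $\zeta$ and $\kappa$ together span all covectors. Three pairwise non-proportional null covectors are linearly independent.

\begin{definition}
A \textbf{null chain} of length $d$ consists of points $p_1, \ldots, p_d$, null covectors $\kappa_1, \ldots, \kappa_{d-1}$, and non-zero numbers $t_1, \ldots, t_{d-1}$, such that consecutive $\kappa_j$ are not proportional and
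\[ p_{j+1} = p_j + t_j\kappa_j^\sharp. \]
We put $\kappa_0 = \kappa_d = 0$. A \textbf{split null chain} has, in addition, null covectors $\zeta_j^+$ and $\zeta_j^-$ for $1 < j < d$, such that $\kappa_j = \kappa_{j-1} + \zeta_j^+ + \zeta_j^-$ and these four covectors are pairwise non-proportional.
\end{definition}

Null chains form a manifold, on which $p_1$, the $t_j$ and the $\kappa_j$ vary independently. When $n \geq 2$, split null chains form a manifold which maps submersively to it, because $(\zeta^+,\zeta^-) \mapsto \zeta^+ + \zeta^-$ is a submersion at non-proportional pairs. We attach labels as follows.
\begin{itemize}
\item A null chain has one label at each site $j$, with $(q_j,\xi_j) = (p_j, \kappa_j - \kappa_{j-1})$.
\item A split null chain has the label $(p_d,-\kappa_{d-1})$ at site $d$. Its other labels are \textbf{incoming}: a label $1$ at site $1$, with covector $\kappa_1$, and labels $j^\pm$ at each site $1 < j < d$, with covectors $\zeta_j^\pm$. For an incoming label at site $j$ with covector $\zeta$, let $(0,q)$ be the point where the line $p_j + \R\zeta^\sharp$ meets $t = 0$, and let $\xi = \vec\zeta$.
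\end{itemize}

\begin{proposition}\label{propChains}
Every non-empty open set of null chains is a chain of width $D$. For $n \geq 2$, every non-empty open set of split null chains is a chain of width $n$.
\end{proposition}
\begin{proof}
For null $\zeta$ we have $\zeta \cdot \zeta^\sharp = 0$ and $\zeta \cdot d\zeta^\sharp = 0$. Hence $\kappa_j \cdot dp_{j+1} = \kappa_j \cdot dp_j$, and $\xi \cdot dq = \zeta \cdot dp_j$ for an incoming label at site $j$. Given $A$, let $e_j \in \{0,1\}$ record whether $A$ contains the label at site $j$, using $j^+$ if there are two. Say that a site is \textbf{divided} if $A$ contains exactly one of its two labels. Summation by parts gives
\begin{equation}\label{eqOmega}
\omega_A = \sum_{j<d} (e_j - e_{j+1})\, d\kappa_j \wedge dp_j + \sum_{j \ \mathrm{divided}} \pm\, d\zeta_j^- \wedge dp_j.
\end{equation}
Only terms with $j \in \partial A$ occur.

\emph{Condition (iii).} Let $E$ be a set of sites, and let $Z$ be a tangent vector. It suffices to find a tangent vector which agrees with $Z$ on $p_j$, $\kappa_j$ and $\zeta_j^\pm$ for $j \in E$, and which vanishes on them when $j$ is at distance at least $4$ from $E$. Indeed, by (\ref{eqOmega}), evaluating a linear relation between the images on such vectors shows that each of its terms is zero.

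Describe a null chain by its $p_j$ and $t_j$. The only conditions on a tangent vector are then $\kappa_j \cdot (\delta p_{j+1} - \delta p_j) = 0$. Keep the values $\delta p_j$ and $\delta t_j$ of $Z$ at distance at most $1$ from $E$. Put $\delta t_j = 0$ elsewhere, and put $\delta p_j = 0$ at distance at least $3$. At the sites at distance $2$, choose the $\delta p_j$ one at a time, so as to satisfy the conditions with the neighbours already chosen. This is possible because $\kappa_{j-1}$ and $\kappa_j$ are independent. Now $\delta\kappa_{j-1}$ and $\delta\kappa_j$ are unchanged for $j \in E$, and they vanish at distance at least $4$. In the split case, we keep $\delta\zeta_j^\pm$ on $E$, put $\delta \zeta_j^\pm = 0$ at distance at least $4$, and elsewhere choose any values with the correct sum.

\emph{Conditions (i) and (ii).} Let $I$ be the space of tangent vectors along which all the covectors are constant. On $I$ we have $\omega_A = 0$ and
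\[ dp_j = dp_1 + \sum_{l<j} \kappa_l^\sharp\, dt_l. \]
Let $F$ be the space of restrictions to $I$ of the forms $\omega_A(Z,\cdot)$. Since $\omega_A$ vanishes on $I$, we have $\rank\omega_A \geq 2\dim F$. If $\nu \cdot \kappa_{j-1}^\sharp \neq 0$, then $\nu \cdot dp_j$ involves $dt_{j-1}$ and no later $dt_l$. We then say that it has \textbf{index} $j$. Forms of different indices are independent, and $\kappa_j \cdot dp_j$ has index $j$ for $1 < j < d$.

First consider null chains, with $\partial A \neq \emptyset$. Varying $\kappa_j$ in (\ref{eqOmega}) shows that $F$ contains $\nu \cdot dp_j$ whenever $j \in \partial A$ and $\nu \cdot \kappa_j^\sharp = 0$. The least $j \in \partial A$ gives $D-1$ independent forms, none of which involves $dt_l$ for $l \geq j$. Each later $j \in \partial A$ gives a form of index $j$. So $\dim F \geq D - 2 + |\partial A|$. This proves (i). It also proves (ii), since there $|\partial A| \geq 2$.

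Now consider split null chains, and let $j \in \partial A$ with $j > 1$. If neither $j$ nor $j+1$ is divided, take $\delta\kappa_j = \kappa_j$, and compensate by varying the $\zeta^\pm$ at these two sites. This gives a form of index $j$. If instead a site $l \in \{j,j+1\}$ is divided, take $\delta\zeta_l^- = -\delta\zeta_l^+ = \nu$, where $\nu$ annihilates $(\zeta_l^+)^\sharp$ and $(\zeta_l^-)^\sharp$ but not $\kappa_{l-1}^\sharp$. This gives a form of index $l$. Each index arises at most twice, so $2 \dim F \geq |\partial A| - 1$. This is (i).

For (ii), let $j$ be the first site with a label in $A$, so that $1<j<d$. Vary only $\kappa_{j-1}$ and the $\zeta^\pm$ at the sites $j-1$ and $j$. The resulting form in $F$ is $\nu \cdot dp_j$, where $\nu$ is the sum of the $\delta\zeta_j^\pm$ over the labels in $A$. If both labels are in $A$, then $\nu = -\delta\kappa_{j-1}$. If only one is, then its $\delta\zeta$ can be any tangent vector to the null cone, since the other two covectors can compensate. In either case $\nu$ ranges over a space of dimension $n$, and so $\dim F \geq n$.
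\end{proof}

\section{Wave equations}\label{secWaves}

\subsection{Geometric optics}

Let $L$ be $\Box$ plus multiplication by a smooth real function. Then
\begin{equation}\label{eqWKB}
L(be^{\mathrm i\lambda\zeta\cdot p}) = \big(-\lambda^2Q(\zeta)b + 2\mathrm i\lambda\,\zeta^\sharp\cdot\nabla b + Lb\big)\,e^{\mathrm i\lambda\zeta\cdot p}.
\end{equation}
A function depending on $\lambda$ is \textbf{negligible} if all its derivatives are $O(\lambda^{-\infty})$ on compact sets. A \textbf{wave} of order $\mu$ and covector $\zeta$, supported in a closed set $Z$, is the sum of a negligible function and a function $be^{\mathrm i\lambda\zeta\cdot p}$, where $b \sim \sum_{l \geq 0} \lambda^{\mu-l}b_l$ is supported in $Z$. We call $b_0$ its \textbf{leading amplitude}.

We recall the standard constructions. In (ii) and (iii), we work on a backward cone $\Gamma = \{0 \leq t \leq t_0 - |x-x_0|\}$. We let $g$ be a wave of order $\mu$, covector $\zeta$ and leading amplitude $g_0$, supported in a compact set $Z$ in the interior of $\Gamma$, and we let $u$ solve $Lu = g$ with zero Cauchy data.

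\begin{lemma}\label{lemmaOptics}
\begin{enumerate}[(i)]
\item Let $\zeta$ be null, and let $\beta \in C_c^\infty(\R^n)$. There is a wave $u$ of order $0$ and covector $\zeta$ such that $Lu$ is negligible. It is supported on the lines of direction $\zeta^\sharp$ through $\{0\} \times \supp\beta$. Its leading amplitude is constant on these lines, and equals $\beta$ at $t = 0$.
\item If $Q(\zeta) \neq 0$, then $u$ is a wave of order $\mu-2$, supported in $Z$, with leading amplitude $-g_0/Q(\zeta)$.
\item If $\zeta$ is null, then $u$ is a wave of order $\mu-1$, supported on the future half-lines from $Z$ parallel to $\zeta^\sharp$. Its leading amplitude solves $2\mathrm i\,\zeta^\sharp\cdot\nabla b_0 = g_0$ and vanishes at $t = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equating powers of $\lambda$ in (\ref{eqWKB}) determines the $b_l$ recursively, by division in (ii) and by integration along the lines in (i) and (iii). Take an asymptotic sum. In (ii) and (iii) this has zero Cauchy data and solves the equation up to a negligible error, so the energy estimates on $\Gamma$ show that it differs negligibly from $u$.
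\end{proof}

\subsection{The wave equation with a potential}

Here the datum is a potential $a: \R^D \to \R$. Note that the following result makes no mention of initial or boundary conditions.

\begin{theorem}\label{thmLinear}
Let $1 \leq N < D$, and fix a stock of dimension $N$. For generic $a$, every solution of $\Box u = au$ which is definable from $a$, on any open subset of $\R^D$, is identically zero.
\end{theorem}
\begin{proof}
For each formula $\tau(c,p)$ built from the stock, and each rational ball $U$, apply Proposition \ref{propConstants} to the formulas $(\Box\tau - a\tau)(c,p)$, where $p$ ranges over the rational points of $U$. This excludes a meagre set of potentials.

Suppose that $a_0$ lies outside this set and has a non-zero definable solution. Substituting $\gamma[a]$ for the constants, we obtain a formula $u$ of dimension $N$, and a ball $U$, such that $u_\emptyset = u[a_0]$ has no zero in $U$ and all variations of $\Box u - au$ at $a_0$ vanish on $U$. With $L = \Box - a_0$, this says that
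\[ Lu_S = \sum_{i \in S} h_i\, u_{S \setminus \{i\}}. \]
Let $K_d$ be the kernel of $u_{\{1,\ldots,d-1\}}$, so that $K_d(h_1,\ldots,h_{d-1},g) = \int g\,u_{\{1,\ldots,d-1\}}$. If $g \in C_c^\infty(U)$ vanishes on the supports of $h_1, \ldots, h_{d-1}$, then integration by parts gives
\begin{equation}\label{eqRecursion}
K_{d+1}(h_1,\ldots,h_d,Lg) = K_d(h_1,\ldots,h_{d-1},h_dg).
\end{equation}

Call a null chain of length $d$ \textbf{singular} if its labels form a point of $\WF'(K_d)$. We claim that for each $d$ there is a non-empty open set $W_d$ of singular null chains whose points are distinct and lie in $U$. For large $d$, this contradicts Proposition \ref{propTrees}, Theorem \ref{thmObstruction} and Proposition \ref{propChains}.

For $d = 1$, the claim holds because $(p,0) \in \WF'(u_\emptyset)$ for all $p \in U$. Suppose that $W_d$ is given. After shrinking it, we can choose a non-empty open set $C$ of null covectors, a number $r > 0$, and a closed ball $B \subset U$ with the following properties. For all $w \in W_d$ and $\kappa \in C$, the points $p_d + t\kappa^\sharp$ with $|t| \leq r$ lie in the interior of $B$, the points $p_1, \ldots, p_{d-1}$ lie outside $B$, and (if $d>1$) $\kappa$ is not proportional to $\kappa_{d-1}$. For $0 < |t| < r$, write $(w,\kappa,t)$ for the extension of $w$ with $\kappa_d = \kappa$ and $t_d = t$.

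We show that if $-r < t^- < 0 < t^+ < r$, then at least one of the chains $(w,\kappa,t^\pm)$ is singular. Suppose that neither is. Take the neighbourhoods given by the oscillatory test for these two chains, and let $O^\pm$ be those of their last points $p^\pm = p_d + t^\pm\kappa^\sharp$.

By Lemma \ref{lemmaOptics}(i), there is a wave $be^{-\mathrm i\lambda\kappa\cdot p}$ whose image under $L$ is negligible, which is supported in an arbitrarily thin tube around the line $p_d + \R\kappa^\sharp$, and whose leading amplitude is $1$ near this line. Let $\chi$ be a compactly supported function of time which is $1$ near the time of $p_d$, and whose derivative is supported very near the times of $p^\pm$. Then $g := \chi be^{-\mathrm i\lambda\kappa\cdot p}$ is supported in $B$, and
\[ Lg = \lambda(\beta^+ + \beta^-)e^{-\mathrm i\lambda\kappa\cdot p} + \mbox{a negligible function}, \]
where $\beta^\pm$ is bounded in $C_c^\infty(O^\pm)$.

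Let $\xi'_1, \ldots, \xi'_d$ be near the covectors of the labels of $w$. Let each $\beta_j$ range over a bounded set of test functions supported close to $p_j$. For large $\lambda$, put
\[ h_j := \beta_je^{\mathrm i\lambda\xi_j'\cdot p} \quad (j<d), \qquad h_d := \beta_d\,b^{-1}e^{\mathrm i\lambda(\xi_d'+\kappa)\cdot p}. \]
The covector $\xi'_d + \kappa$ is near $\kappa - \kappa_{d-1}$. So the contributions of $\beta^\pm$ to the left side of (\ref{eqRecursion}) are $O(\lambda^{-\infty})$, uniformly. So is the contribution of the negligible function, since $K_{d+1}$ has finite order on compact sets. On the right side, $h_dg = \beta_de^{\mathrm i\lambda\xi_d'\cdot p}$. The oscillatory test now says that $w$ is not singular, a contradiction.

If every $(w,\kappa,t)$ with $0<t<r$ is singular, take these chains for $W_{d+1}$. Otherwise, the non-singular ones form a non-empty open set. Its projection to $W_d \times C$ is open, and for $(w,\kappa)$ in this projection every $(w,\kappa,t)$ with $-r<t<0$ is singular. We take these chains instead. This proves the claim, and hence the theorem.
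\end{proof}

\begin{remark}
The condition $N < D$ is sharp, since Example \ref{exOperations}(b) with $N = D$ gives local solutions for every potential.
\end{remark}

\subsection{Semilinear wave equations}

Now fix a smooth function $f: \R \to \R$. The datum is a pair $a = (a^0,a^1)$ of functions on $\R^n$, and we consider the Cauchy problem
\begin{equation}\label{eqCauchy}
\Box u = f(u), \qquad u(0,x) = a^0(x), \qquad \partial_tu(0,x) = a^1(x).
\end{equation}

\begin{theorem}\label{thmSemilinear}
Let $n \geq 2$.
\begin{enumerate}[(i)]
\item If $f$ is affine, then a single formula, whose only operations solve ordinary differential equations, gives the solution of (\ref{eqCauchy}) for all $a$.
\item Fix a stock of dimension $N < n$. For generic $a$, problem (\ref{eqCauchy}) has no solution definable from $a$ near any point $(0,x_0)$ with $f''(a^0(x_0)) \neq 0$.
\end{enumerate}
In particular, (\ref{eqCauchy}) can be solved for general data by ordinary differential equations if and only if $f$ is affine.
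\end{theorem}
\begin{proof}
Part (i) is classical. Let $f(u) = \alpha u + \beta$. Subtracting a solution which depends only on $t$, we may assume that $\beta = 0$. Let $g'' = \alpha g$ and $g(0) = 1$. Then $u(t,x)g(z_1)$ solves the free wave equation in the space variables $(x,z)$, where we add enough variables $z$ to make the space dimension odd. Its solution is a finite linear combination of terms $t^j\partial_t^l\mathcal M$, where $\mathcal M$ is a spherical mean of the data \cite[Section 2.4]{evans}. A spherical mean is an iterated definite integral in angular coordinates. Setting $z = 0$ gives the formula.

The last statement follows from (i) and (ii). Indeed, if $f$ is not affine, then the data with $f''(a^0(0)) \neq 0$ form a non-empty open subset of $\V$, which is not meagre.

For (ii), apply Proposition \ref{propConstants} as in the previous proof, now to the equation and both initial conditions, on rational balls centred on $t = 0$. If (ii) fails for a datum $a_0$ outside the resulting meagre set, then we obtain a formula $u$ of dimension $N$ which solves (\ref{eqCauchy}) to infinite order at $a_0$, near a small backward cone $\Gamma$ on which $f''(u_\emptyset) \neq 0$. With $L = \Box - f'(u_\emptyset)$, its variations satisfy
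\begin{equation}\label{eqPartitions}
Lu_S = \sum_{\pi} f^{(|\pi|)}(u_\emptyset) \prod_{S' \in \pi} u_{S'},
\end{equation}
where $\pi$ ranges over the partitions of $S$ into at least two parts. The Cauchy data of $u_{\{i\}}$ are $h_i$, and those of $u_S$ vanish for $|S| \geq 2$. For each $d \geq 3$, we shall find a non-empty open set of split null chains of length $d$ which lie in $\WF'$ of a variation of $u$. As before, this contradicts Theorem \ref{thmObstruction}.

\emph{Step 1: the configuration.} Choose a non-empty open set $O$ in the interior of $\Gamma$ on which $f'''(u_\emptyset)$ either has no zero or vanishes identically. Writing only the first three components, with the others zero, put
\[ \kappa_j = ((-1)^j,1,0), \qquad \zeta_j^\pm = ((-1)^j,0,\pm1). \]
Choose $p_1 \in O$. Choose $t_j$ of sign $(-1)^j$, with $|t_j|$ strictly decreasing and so small that all the $p_j$ lie in $O$. Then time increases along the chain. Let $\ell_j$ be the line through $p_j$ and $p_{j+1}$, and let $\ell_j^\pm$ be the line $p_j + \R(\zeta_j^\pm)^\sharp$.

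The lines $\ell_j$ lie in one plane, which $\ell_j^\pm$ crosses only at $p_j$. In this plane the chain is a staircase in the null coordinates $t \pm x_1$. Moreover, $x_1$ is constant on $\ell_j^\pm$, and it takes different values at different $p_j$. Hence, within $\Gamma$:
\begin{enumerate}[(a)]
\item $\ell_j^+ \cup \ell_j^-$ is disjoint from $\ell_l^+ \cup \ell_l^-$ for $l \neq j$, and from $\ell_l$ for $l \neq j-1, j$.
\end{enumerate}
The values of $Q$ on the three pairwise sums of $\kappa_{j-1}$, $\zeta_j^+$ and $\zeta_j^-$ are $-2$, $-2$ and $4$. Hence:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item These three values are non-zero, and so is the sum $\sigma_j$ of their reciprocals.
\end{enumerate}
Properties (a) and (b), the time ordering, and the condition $p_j \in O$ persist on an open set of split null chains. Fix any chain in this set.

\emph{Step 2: the waves which occur.} For each incoming label $i$, choose a function $\beta_i \geq 0$ which is positive at $q_i$ and supported within distance $\delta$ of it. Let $h_i$ be the Cauchy data of the wave given by Lemma \ref{lemmaOptics}(i) for $\beta_i$ and the covector of the label. By the energy estimates, $u_{\{i\}}$ differs negligibly from this wave. Below, ``near'' means within distance $O(\delta)$, and $\delta$ is small.

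Put $S_j = \{1, 2^+, 2^-, \ldots, j^+, j^-\}$, so that $S_1 = \{1\}$. For $1<j<d$, call $S_{j-1}$, $\{j^+\}$ and $\{j^-\}$ the \textbf{inputs at $j$}. We claim that, for non-empty $S$:
\begin{itemize}
\item if $S$ is $\{j^\pm\}$ or $S_j$, then $u_S$ is a wave supported near $\ell_j^\pm$ or $\ell_j$, respectively;
\item if $S$ is a union of two inputs at $j$, then $u_S$ is a wave supported near $p_j$;
\item otherwise, $u_S$ is negligible.
\end{itemize}
The covector of each of these waves is the sum of the covectors of its labels.

We use induction on $|S|$, the case of singletons being known. Consider a product in (\ref{eqPartitions}) which is not negligible. At most one of its parts contains the label $1$. So some part is contained in $\{j^+,j^-\}$ for some $j$, and its wave is supported near $\ell_j^+ \cup \ell_j^-$. No other part can be $S_j$, since the parts are disjoint. So by (a), every part is a union of inputs at $j$. Thus $S$ is a union of two or three inputs at $j$. The product is supported near $p_j$, because the three incoming lines meet only there. For two inputs, (b) allows us to apply Lemma \ref{lemmaOptics}(ii). For three inputs the covector is $\kappa_j$, and we apply Lemma \ref{lemmaOptics}(iii). This proves the claim.

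\emph{Step 3: the last wave does not vanish.} Let $b$, $b^+$ and $b^-$ be the leading amplitudes of the three inputs at $j$. We compute the leading amplitude of the right side of (\ref{eqPartitions}) for $S = S_j$. There is one cubic term, and there are three quadratic terms, whose order is lower by $2$. If $f'''(u_\emptyset)$ has no zero in $O$, then the leading amplitude is
\[ f'''(u_\emptyset)\, b\,b^+b^-. \]
If $f'''(u_\emptyset)$ vanishes on $O$, then the cubic term is negligible, and by Lemma \ref{lemmaOptics}(ii) the leading amplitude is
\[ -\sigma_j\, f''(u_\emptyset)^2\, b\,b^+b^-. \]
In either case, the coefficient of $bb^+b^-$ is real and has no zero near $p_j$. By Lemma \ref{lemmaOptics}(iii) and induction on $j$, the leading amplitude of $u_{S_j}$ is a non-zero constant times a non-negative function which is positive at $p_{j+1}$.

Therefore, if $\beta \geq 0$ is a test function which is positive at $p_d$ and supported near it, then
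\[ \int \beta\, e^{-\mathrm i\lambda\kappa_{d-1}\cdot p}\, u_{S_{d-1}}\,dp \]
is asymptotic to a non-zero multiple of a power of $\lambda$. Each $h_i$ is $\lambda e^{\mathrm i\lambda\xi_i\cdot x}$ times a bounded family of test functions supported within distance $\delta$ of $q_i$. Since $\delta$ is arbitrarily small, the oscillatory test shows that the chain lies in $\WF'(u_{S_{d-1}})$, as required.
\end{proof}

\section{Consequences for curve objects}\label{secCategories}

We use the terminology of \cite{CCL}. In particular, a differential curve object is a curve object which is compatibly a differential object and which satisfies linear completeness: a linear vector field on a differential bundle is complete whenever it lies over a complete vector field.

\begin{theorem}\label{thmCategories}
Let $N \geq 1$, and let countably many smooth maps between open subsets of Euclidean spaces be given. There is a category $\X_N$ of smooth maps, whose objects are all such open subsets and which contains the given maps and all constant maps, such that:
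\begin{enumerate}[(i)]
\item $\X_N$ is a Cartesian tangent category with the usual structure, and $\R$ is a differential curve object in it.
\item $\X_N$ contains the maximal flow of each of its vector fields. It is closed under integration with parameters, and the inverse function theorem and Frobenius's theorem hold in it.
\item Every quasilinear strictly hyperbolic Cauchy problem in at most $N$ variables, with coefficients and data in $\X_N$, has a local solution in $\X_N$.
\item There is a map $a: \R^{N+1} \to \R$ in $\X_N$ such that, on every open set, the only solution of $\Box u = au$ in $\X_N$ is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a stock of dimension $N$ which contains the components of the given maps, the projections, the field operations, and the operations of Example \ref{exOperations} in at most $N$ variables. Include also countably many smooth maps from tori to arbitrarily small balls about $0$, each of which is the identity near $0$. Choose $a$ by Theorem \ref{thmLinear}, and let $\X_N$ consist of the maps definable from $a$. Then (iv) holds. Definable maps are closed under composition, pairing and differentiation, so $\X_N$ is a Cartesian tangent category.

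The flow of a definable vector field is given by a formula for short times. Near any point of its domain, it is a composite of finitely many such short flows, and so it is definable. Integrals are special cases of flows, and local inverses are given by Example \ref{exFormulas}. The usual proof of Frobenius's theorem uses only linear algebra, flows and local inverses. This proves (ii).

For (iii), subtract the data from the unknown, and make the coefficients periodic by substituting one of the maps from the torus for the space variables. This does not change the problem near the given point, so Example \ref{exOperations}(b) supplies a local solution.

For (i), uniqueness of solutions is inherited from smooth manifolds, and all the structure maps of $\R$ are polynomial. It remains to check linear completeness. Let $q: A \to M$ be a differential bundle in $\X_N$, with $M$ non-empty. Since $\X_N$ contains all points, any limit in $\X_N$ which is preserved by $T$ is a limit both on points and on tangent vectors. Applied to the fibre product $A_2$ of $q$ with itself, this gives $\dim A_2 = 2\dim A - \rank T_eq$ for every $e \in A$. So $q$ has constant rank. As it has a section, it is a submersion.

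The pullbacks in the definition of a differential bundle therefore exist in smooth manifolds. The comparison maps are bijective on points and on tangent vectors, and so are diffeomorphisms. Hence $q$ is a differential bundle in smooth manifolds, that is, a vector bundle \cite{macadam}. A linear vector field on it over a complete vector field has a complete smooth flow, and this flow lies in $\X_N$ by (ii).
\end{proof}

The case $N = 1$ can be stated entirely in the language of \cite{CCL}. Let $(C,c_1,c_0)$ be a differential curve object; it is shown there that $C$ is a rig. Writing composition in diagrammatic order, a map $u: C \times C \to C$ has the partial derivatives
\[ \partial_1u := (c_1 \times 0)T(u)\hat p, \qquad \partial_2u := (0 \times c_1)T(u)\hat p. \]
Say that $C$ admits \textbf{linear double recursion} if, for every $a: C \times C \to C$, there is a $u$ with $\partial_1\partial_2u = a \cdot u$ which restricts to the multiplicative unit on both axes.

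\begin{corollary}
Linear double recursion is independent of the axioms for a Cartesian tangent category with negatives and a differential curve object. This remains so when local flows, integration, the inverse function theorem and Frobenius's theorem are added.
\end{corollary}
\begin{proof}
It holds for smooth manifolds, by Picard iteration. It fails in $\X_1$, since a linear change of variables turns $\Box$ into $\partial_1\partial_2$.
\end{proof}

\section{Conclusion and future results}

A natural number object reduces unnested recursion in several variables to recursion in one. A curve object does not have the corresponding property, and the number of independent variables gives a strict hierarchy of solvability assumptions for tangent categories. Any account of wave equations in this setting will thus need axioms beyond those for ordinary differential equations. Several questions remain open:
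\begin{itemize}
\item Our potentials and Cauchy data are generic. They can be taken to be entire, but we do not exhibit one. It would be interesting to have an explicit example for the stock of elementary functions.
\item Formulas are finite, and they evaluate the datum only at real points. Our results say nothing about constructions which use limits or analytic continuation of the datum.
\item The proof needs singularities to travel along real rays, so it does not show that any elliptic equation is irreducible. In particular, we do not know whether isothermal coordinates for a smooth metric can be constructed from a curve object.
\item Theorem \ref{thmSemilinear} does not cover one space dimension, where there are no split null chains. Its statement is in fact false there, as Liouville's equation $\Box u = e^u$ can be solved by ordinary differential equations. We do not know what happens for the sine-Gordon equation.
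\item Theorem \ref{thmObstruction} does not refer to any particular equation. The Yang--Mills and Einstein equations are natural next cases, although their constraints mean that the data no longer form a linear space.
\end{itemize}

\end{document}
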